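\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title[Quotients of complete intersections with large socle degrees]{On the Hilbert functions of quotients of complete intersections with large socle degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D40, 13H10, 13C40}
\keywords{Hilbert function, Gorenstein algebras, level algebras, SI-sequences, liaison}

\newcommand\pp{\mathbb P}
\newcommand\dd{\mathbf d}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ch{\operatorname{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

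\begin{abstract}
The Hilbert functions of Artinian Gorenstein algebras of codimension $3$ are SI-sequences. From codimension $5$ on they can fail to be unimodal, and no characterization is known. We consider Artinian quotients of a one-dimensional complete intersection of type $(d_1,\ldots,d_n)$ whose socle degrees are all at least $\sum(d_i-1)-1.$ We prove that their Hilbert functions are unimodal, for every codimension, type and characteristic. In characteristic zero we show that they are Hilbert functions of algebras with the Weak Lefschetz Property, and we determine exactly which ones occur in the Gorenstein case. This classifies the $h$-vectors of sums of two Cohen--Macaulay ideals geometrically linked by a complete intersection of given type. In particular, all of them are SI-sequences.
\end{abstract}

\maketitle

\section*{Introduction}

It is a long-standing problem to describe the Hilbert functions of graded Gorenstein algebras. Stanley \cite{St} proved that in codimension at most $3$ they are the SI-sequences, that is, the symmetric sequences whose first half has an $O$-sequence as first difference. Every SI-sequence is a Gorenstein Hilbert function \cite{Ha2}, and in codimension $4$ the converse has been proved for ideals of small initial degree \cite{MNZ}. In higher codimension even unimodality fails \cite{St,BI}, and Hibi and Miyashita \cite{HM} have recently shown that it fails for Gorenstein domains too. One is thus led to look for conditions on the ideal under which Stanley's theorem remains true in every codimension.

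A natural test is the classical construction of Peskine and Szpiro \cite{PS}: the sum of two Cohen--Macaulay ideals, geometrically linked by a complete intersection, is Gorenstein. Harima \cite{Ha1} obtained unimodal sequences from particular sums of this kind. The SI property holds for the monomial sums which define Bier spheres \cite{BPSZ} and their generalizations due to Murai \cite{Mu}. As far as we know, the question was open for arbitrary links.

Here we solve the characterization problem for a class of ideals which contains all these sums. Let $I\subset k[x_0,\ldots,x_n]$ be an Artinian ideal containing a regular sequence of degrees $d_1,\ldots,d_n,$ and let $\sigma=\sum(d_i-1).$ We assume that the quotient by $I$ has no socle in degrees less than $\sigma-1.$ Then its Hilbert function $H$ is unimodal and, in characteristic zero, the positive part of $\Delta H$ is the Hilbert function of a quotient of $k[t_1,\ldots,t_n]/(t_1^{d_1},\ldots,t_n^{d_n})$ (Theorem \ref{main}). For Gorenstein algebras this condition and symmetry are also sufficient (Theorem \ref{gor}). Besides the sums of linked ideals, the class contains all Gorenstein ideals of codimension $3,$ a Gorenstein link of every Artinian almost complete intersection, and all level licci ideals generated in one degree. The bound $\sigma-1$ is close to optimal: the theorem is false with $\sigma-3$ in its place, and with $\sigma-4$ there are non-unimodal Gorenstein examples. We leave open the value $\sigma-2$ and, for Gorenstein algebras, also $\sigma-3.$

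The statements in characteristic zero use the Eisenbud--Green--Harris conjecture, proved in the recent preprint \cite{OAI}. That result bounds the growth of $H,$ while we need to bound the growth of $\Delta H,$ which is not a priori the Hilbert function of anything. We bridge this gap by a liaison argument. The unimodality statements do not depend on \cite{OAI}.

In Section $1$ we fix the notation and state the known results that we use. Section $2$ proves the theorems, assuming a claim on submodules of free modules over an Artinian complete intersection, and then gives applications and examples. The claim is established in Section $3.$

\section{Notation and preliminaries}

Throughout, $k$ is an infinite field, $n\ge1,$ and $R:=k[x_0,\ldots,x_n]$ is standard graded. Ideals and modules are graded. We write $H_N$ for the Hilbert function of a module $N$ and set
$$\Delta H(i):=H(i)-H(i-1),\qquad(\Delta H)^+(i):=\max\{\Delta H(i),0\}.$$
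For a proper ideal $I_W\subset R$ we put $A_W:=R/I_W$ and $H_W:=H_{A_W}.$ If $A_W$ is Artinian, its \emph{socle degrees} are the degrees of the elements of a homogeneous basis of its socle. It is \emph{level} if they are all equal.

We call $H$ \emph{unimodal} if, for $i\ge0,$ $\Delta H(i)\le0$ implies $\Delta H(i+1)\le0.$ An \emph{$O$-sequence} is the Hilbert function of a standard graded $k$-algebra. The Hilbert functions of the Artinian algebras with the Weak Lefschetz Property are exactly the unimodal ones for which $(\Delta H)^+$ is an $O$-sequence \cite[Proposition 3.5]{HMNW}. If $h=(h_0,\ldots,h_s),$ $h_0=1,$ is symmetric, its \emph{$g$-vector} is
$$(1,\,h_1-h_0,\,\ldots,\,h_{\lfloor s/2\rfloor}-h_{\lfloor s/2\rfloor-1},\,0,\,0,\ldots),$$
and $h$ is an \emph{SI-sequence} if its $g$-vector is an $O$-sequence.

We fix $\dd=(d_1,\ldots,d_n),$ with $1\le d_1\le\ldots\le d_n.$ A regular sequence, or the ideal it generates, has \emph{type} $\dd$ if these are its degrees. We set
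$$C:=k[t_1,\ldots,t_n]/(t_1^{d_1},\ldots,t_n^{d_n}),\qquad c_i:=\dim_kC_i,\qquad\sigma:=\sum_{i=1}^n(d_i-1).$$
So $c_i>0$ iff $0\le i\le\sigma.$ The \emph{shadow} of a set $L$ of nonzero monomials of $C_i$ is the set of nonzero monomials of $C_{i+1}$ divisible by some element of $L.$ For $i\ge0$ and $0\le a\le c_i,$ let $\partial_i(a)$ be the least size of the shadow of a set of $a$ nonzero monomials of $C_i.$ The function $\partial_i$ is non-decreasing, $\partial_i(0)=0$ and $\partial_i(c_i)=c_{i+1}.$

We shall use the following classical facts. They are usually stated for lower shadows, and the two forms are exchanged by the involution $\mu\mapsto t_1^{d_1-1}\cdots t_n^{d_n-1}/\mu.$

\begin{prp}\label{comb}
With the above notation:
\begin{itemize}
\item[1)] the shadow of the lex segment of size $a$ of $C_i,$ for $t_1>\ldots>t_n,$ is the lex segment of size $\partial_i(a)$ of $C_{i+1};$
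\item[2)] $\partial_i(a+b)\le\partial_i(a)+\partial_i(b)$ whenever $a+b\le c_i;$
\item[3)] $\partial_{i-1}(a)\ge\partial_i(a)$ whenever $i\ge1$ and $a\le\min\{c_{i-1},c_i\};$
\item[4)] $\partial_i(a)\ge a\,c_{i+1}/c_i$ for $0\le i\le\sigma,$ and the ratios $c_{i+1}/c_i$ are non-increasing in this range.
\end{itemize}
\end{prp}
\begin{proof}
Item 1 is the Clements--Lindstr\"om theorem \cite{CL}. Items 2 and 3 are the main results of \cite{Cl}. Item 4 is the normalized matching property and the log-concavity of a product of chains, see \cite[Chapter 4]{An}.
\end{proof}

\begin{dfn}
A \emph{$\dd$-sequence} is the Hilbert function of the quotient of $C$ by a proper monomial ideal.
\end{dfn}

\begin{rem}\label{num}
Every $\dd$-sequence is an $O$-sequence. By item 1 of Proposition \ref{comb}, a sequence of integers $(g_i)_{i\ge0}$ with $g_0=1$ and $0\le g_i\le c_i$ is a $\dd$-sequence iff
$$c_{i+1}-g_{i+1}\ge\partial_i(c_i-g_i)\quad\text{for every }i\ge0.$$
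\end{rem}

\begin{thm}[{\cite[Section 1]{OAI}}]\label{egh}
Let $\ch k=0.$ An ideal of $k[x_1,\ldots,x_n]$ containing a regular sequence of type $\dd$ has the Hilbert function of a monomial ideal containing $x_1^{d_1},\ldots,x_n^{d_n}.$
\end{thm}

In \cite{OAI} one has $d_1\ge2.$ The statement above reduces to this case by factoring out the linear members of the sequence.

\begin{thm}[\cite{HUB}]\label{ulrich}
Every standard graded complete intersection $T$ over an algebraically closed field has an Ulrich module. That is, there is a nonzero graded maximal Cohen--Macaulay $T$-module, generated in degree $0,$ whose minimal number of generators equals its multiplicity.
\end{thm}

If $U$ is such a module, of multiplicity $r,$ and $z_1,\ldots,z_m$ is any linear system of parameters of $T,$ then $U\cong k[z_1,\ldots,z_m]^r$ as a graded $k[z_1,\ldots,z_m]$-module.

Finally, let $I_Z\subseteq I_Y$ be Artinian ideals of $R,$ where $A_Z$ is a complete intersection of socle degree $e.$ By liaison \cite{PS},
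\begin{equation}\label{link}
I_Z:(I_Z:I_Y)=I_Y\qquad\text{and}\qquad(I_Z:I_Y)/I_Z\cong\Hom_k(A_Y,k)(-e).
\end{equation}
Hence, if $s_1,\ldots,s_\tau$ are the socle degrees of $A_Y,$ then $(I_Z:I_Y)/I_Z$ is generated by elements of degrees $e-s_1,\ldots,e-s_\tau.$

\section{Main results}

We work in the following setting.

\begin{ntn}\label{set}
$I_X\subset R$ is a complete intersection ideal of type $\dd,$ so $A_X$ is Cohen--Macaulay of dimension $1.$ We choose a linear form $l$ which is a nonzerodivisor on $A_X$ and we set $B:=A_X/lA_X.$ Then $B$ is an Artinian complete intersection of type $\dd$ in $n$ variables, and $H_B(i)=\Delta H_X(i)=c_i.$ Moreover $I_Y\supset I_X$ is an Artinian ideal, $s_1,\ldots,s_\tau$ are the socle degrees of $A_Y,$ and
$$M:=I_Y/I_X,\qquad u_0:=0,\qquad u_j:=s_j-\sigma+1\quad(1\le j\le\tau).$$
\end{ntn}

Since $M\subset A_X,$ the form $l$ is a nonzerodivisor on $M.$ Therefore
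\begin{equation}\label{diff}
H_{M/lM}(i)=\Delta H_X(i)-\Delta H_Y(i)=c_i-\Delta H_Y(i).
\end{equation}
The natural map $M/lM\to B$ is not injective: its kernel comes from the elements of $A_Y$ killed by $l.$ The next lemma shows that the generators of a link of $I_Y$ detect this kernel.

\begin{lem}\label{embed}
There is an injective homomorphism of graded $B$-modules
$$M/lM\longrightarrow\bigoplus_{j=0}^{\tau}B(-u_j).$$
\end{lem}
\begin{proof}
Choose a form $f\in I_Y$ which is a nonzerodivisor on $A_X,$ and let $I_Z=I_X+(f).$ The socle degree of $A_Z$ is $\sigma+\deg f-1.$ By \eqref{link} we can write
$$I_Z:I_Y=I_Z+(q_1,\ldots,q_\tau),\qquad\deg q_j=\sigma+\deg f-1-s_j=\deg f-u_j.$$
For $m\in M$ we have $q_jm\in fA_X.$ So there is a unique $\varphi_j(m)\in A_X$ such that
$$q_jm=f\varphi_j(m),$$
and $\varphi_j:M\to A_X(-u_j)$ is a homomorphism of degree $0.$ Let $\varphi_0:M\to A_X$ be the inclusion. We show that $(\varphi_0,\ldots,\varphi_\tau)$ remains injective modulo $l.$

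Suppose that $m=la$ and $\varphi_j(m)=lb_j$ for $1\le j\le\tau,$ with $a,b_j\in A_X.$ Then $lq_ja=lfb_j,$ hence $q_ja=fb_j$ for every $j.$ Thus a lifting of $a$ to $R$ belongs to $I_Z:(I_Z:I_Y)=I_Y.$ This means that $a\in M,$ so $m\in lM.$
\end{proof}

When all the socle degrees are at least $\sigma-1,$ the integers $u_j$ are non-negative. In this situation we can control the growth of $M/lM.$

\vspace{.2cm}
CLAIM: \emph{Let $B$ be an Artinian complete intersection of type $\dd$ in $n$ variables, and let $N$ be a submodule of $\bigoplus_{j=0}^{\tau}B(-u_j),$ where $u_j\ge0$ for every $j.$ Then}
\begin{itemize}
\item[a)] $H_N(i+1)/c_{i+1}\ge H_N(i)/c_i$ \emph{for} $0\le i<\sigma;$
\item[b)] \emph{if} $\ch k=0,$ \emph{then} $H_N(i+1)\ge\partial_i(\min\{H_N(i),c_i\})$ \emph{for every} $i\ge0.$
\end{itemize}

\vspace{.2cm}
We take the claim for granted until Section $3.$

\begin{thm}\label{main}
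Let $I_Y\subset R$ be an Artinian ideal containing a regular sequence of type $\dd.$ Suppose that every socle degree of $A_Y$ is at least $\sigma-1.$ Then
\begin{itemize}
\item[1)] the ratios $\Delta H_Y(i)/c_i,$ $0\le i\le\sigma,$ are non-increasing, and $H_Y$ is unimodal;
\item[2)] if $\ch k=0,$ then $(\Delta H_Y)^+$ is a $\dd$-sequence. In particular $H_Y$ is the Hilbert function of an algebra with the Weak Lefschetz Property.
\end{itemize}
\end{thm}
\begin{proof}
We use Notation \ref{set}. By Lemma \ref{embed} the claim applies to $N=M/lM.$

1) By \eqref{diff}, $\Delta H_Y(i)/c_i=1-H_N(i)/c_i$ for $0\le i\le\sigma.$ This is non-increasing by part a) of the claim. For $i>\sigma$ we have $\Delta H_Y(i)=-H_N(i)\le0.$ Hence $\Delta H_Y(i)\le0$ implies $\Delta H_Y(i+1)\le0$ for every $i\ge0.$

2) Put $g_i=(\Delta H_Y)^+(i).$ Then $g_0=1$ and, by \eqref{diff},
$$\min\{H_N(i),c_i\}=c_i-g_i,$$
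so that $0\le g_i\le c_i.$ Part b) of the claim gives $H_N(i+1)\ge\partial_i(c_i-g_i).$ Also $c_{i+1}=\partial_i(c_i)\ge\partial_i(c_i-g_i).$ Therefore
$$c_{i+1}-g_{i+1}=\min\{H_N(i+1),c_{i+1}\}\ge\partial_i(c_i-g_i),$$
and $(g_i)$ is a $\dd$-sequence by Remark \ref{num}. The last assertion follows from \cite[Proposition 3.5]{HMNW}.
\end{proof}

Note that the theorem concerns only the Hilbert function. We do not assert that $A_Y$ itself has the Weak Lefschetz Property.

For the converse in the Gorenstein case we use two standard constructions: the lifting of a monomial ideal to a set of points, and the Gorenstein quotients of the coordinate ring of a set of points (for the latter see \cite{IK}).

\begin{lem}\label{grid}
Let $\ch k=0$ and let $X\subset\pp^n$ be the complete intersection of type $\dd$ formed by the points $(1:a_1:\ldots:a_n),$ where the $a_i$ are integers with $0\le a_i<d_i.$ For every $\dd$-sequence $(g_i)$ there is a subset $\Gamma\subseteq X$ with $\Delta H_\Gamma(i)=g_i$ for all $i\ge0.$
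\end{lem}
\begin{proof}
Let $(g_i)$ be the Hilbert function of $C/J,$ with $J$ monomial. Let $E$ be the set of exponents of the monomial basis of $C/J,$ and put $\Gamma=\{(1:a)\mid a\in E\}.$ For $b\in\mathbb N^n$ let
$$P_b=\prod_{j=1}^n\prod_{v=0}^{b_j-1}(x_j-v).$$
The $P_b$ with $|b|\le i$ span the polynomials of degree at most $i$ in $x_1,\ldots,x_n.$ For $a\in\mathbb N^n$ we have $P_b(a)\ne0$ iff $b\le a$ componentwise. So $P_b$ vanishes on $E$ if $b\notin E,$ while the $P_b$ with $b\in E$ are linearly independent on $E,$ by triangularity. Hence $H_\Gamma(i)=g_0+\ldots+g_i.$
\end{proof}

\begin{thm}\label{gor}
Let $\ch k=0$ and let $h=(h_0,\ldots,h_s)$ be a sequence of positive integers, with $h_0=1$ and $s\ge\sigma-1.$ The following are equivalent:
\begin{itemize}
\item[1)] $h$ is the Hilbert function of an Artinian Gorenstein algebra $R/I_G,$ where $I_G$ contains a regular sequence of type $\dd;$
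\item[2)] $h$ is symmetric and its $g$-vector is a $\dd$-sequence.
\end{itemize}
In particular every such $h$ is an SI-sequence.
\end{thm}
\begin{proof}
1) $\Rightarrow$ 2). The sequence $h=H_G$ is symmetric, so
$$\Delta H_G(i)=-\Delta H_G(s+1-i).$$
If $\Delta H_G(i)<0$ for some $i\le s/2,$ then $\Delta H_G(s+1-i)>0$ with $s+1-i>i.$ This contradicts item 1 of Theorem \ref{main}. Hence $\Delta H_G(i)\ge0$ for $i\le s/2$ and, by symmetry, $\Delta H_G(i)\le0$ for $i>s/2.$ So the $g$-vector of $h$ is $(\Delta H_G)^+,$ and item 2 of Theorem \ref{main} applies.

2) $\Rightarrow$ 1). Let $\Gamma\subseteq X$ be given by Lemma \ref{grid} for the $g$-vector of $h.$ Let $V_i\subseteq k^\Gamma$ be the image of $R_i$ under evaluation at the representatives with $x_0=1.$ Then $V_i\subseteq V_{i+1},$ and $\dim V_i=h_i$ for $i\le s/2.$ For $\lambda\in k^\Gamma$ consider the bilinear form
$$\langle v,w\rangle_\lambda=\sum_{p\in\Gamma}\lambda_pv(p)w(p).$$
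It is nondegenerate on $V_i$ if $\lambda$ is the characteristic function of a subset $\Gamma'\subseteq\Gamma$ for which the restriction $V_i\to k^{\Gamma'}$ is bijective. So, for a general $\lambda,$ it is nondegenerate on all of $V_0,\ldots,V_{\lfloor s/2\rfloor}.$

Let $I_G$ be the Artinian Gorenstein ideal of socle degree $s$ defined by the nonzero functional $F\mapsto\sum\lambda_pF(p)$ on $R_s.$ Then $I_G\supseteq I_\Gamma\supseteq I_X,$ and $H_G(i)$ is the rank of $\langle\ ,\ \rangle_\lambda$ on $V_i\times V_{s-i}.$ For $i\le s/2$ we have $V_i\subseteq V_{s-i},$ so this rank is $h_i.$ By symmetry $H_G=h.$
\end{proof}

We now pass to arbitrary dimension. If $I$ is a Cohen--Macaulay ideal of height $n+1$ in a standard graded polynomial ring $P,$ its \emph{last shifts} are the degrees in which $\Tor^P_{n+1}(P/I,k)$ is nonzero. We call $I$ level if there is only one such degree.

\begin{cor}\label{cm}
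Let $I\subset P$ be a Cohen--Macaulay ideal of height $n+1$ containing a regular sequence of type $\dd.$ If every last shift of $I$ is at least $d_1+\ldots+d_n,$ then the $h$-vector of $P/I$ satisfies the conclusions of Theorem \ref{main}. If moreover $I$ is Gorenstein and $\ch k=0,$ its $g$-vector is a $\dd$-sequence.
\end{cor}
\begin{proof}
Let $\mathfrak a\subset I$ be generated by the regular sequence. A general sequence of $\dim P/I$ linear forms is regular both on $P/I$ and on $P/\mathfrak a.$ Factoring it out, we obtain an Artinian ideal of $R$ which contains a regular sequence of type $\dd.$ The socle degrees of its quotient are the numbers $b-n-1,$ where $b$ runs over the last shifts of $I.$ These numbers are at least $\sigma-1,$ so Theorems \ref{main} and \ref{gor} apply.
\end{proof}

\begin{rem}
The hypothesis of Corollary \ref{cm} holds, for a suitable $\dd,$ for every Gorenstein ideal $I$ of height $3.$ Indeed, let $d_1$ and $d_2$ be the least and the greatest degree of a minimal generator of $I,$ and let $b$ be the last shift. Then $I$ contains a regular sequence of type $(d_1,d_2).$ By self-duality of the resolution, $b-d_2$ is the degree of a minimal syzygy of $I,$ so $b-d_2>d_1.$ In characteristic zero we thus recover Stanley's theorem.
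\end{rem}

\begin{cor}\label{sums}
Let $I_1,I_2\subset P$ be Cohen--Macaulay ideals of height $n,$ geometrically linked by a complete intersection of type $\dd.$ Then the $h$-vector of $P/(I_1+I_2)$ is unimodal. If $\ch k=0,$ the $h$-vectors obtained in this way are exactly the symmetric sequences $(1,h_1,\ldots,h_{\sigma-1})$ whose $g$-vector is a $\dd$-sequence.
\end{cor}
\begin{proof}
By assumption $\mathfrak a=I_1\cap I_2$ is a complete intersection of type $\dd,$ and $I_1+I_2$ has height at least $n+1.$ From the exact sequence
$$0\to P/\mathfrak a\to P/I_1\oplus P/I_2\to P/(I_1+I_2)\to0$$
we see that $P/(I_1+I_2)$ has projective dimension at most $n+1,$ and that
$$\Tor^P_{n+1}(P/(I_1+I_2),k)\hookrightarrow\Tor^P_n(P/\mathfrak a,k)=k(-d_1-\ldots-d_n).$$
So $I_1+I_2$ is Gorenstein of height $n+1,$ with last shift $d_1+\ldots+d_n.$ Its $h$-vector ends in degree $\sigma-1,$ and Corollary \ref{cm} applies.

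Conversely, let $h=(1,h_1,\ldots,h_{\sigma-1})$ be symmetric, and suppose that its $g$-vector $(g_i)$ is a $\dd$-sequence. Take $\Gamma\subseteq X$ as in Lemma \ref{grid} and let $\Gamma'=X\setminus\Gamma.$ Both sets are non-empty, because $g_0=1$ and $g_\sigma=0.$ By \cite{DGO}, $\Delta H_{\Gamma'}(i)=c_i-g_{\sigma-i}$ for $0\le i\le\sigma.$ For $I_G=I_\Gamma+I_{\Gamma'}$ the exact sequence above gives
$$\Delta H_G(i)=g_i-g_{\sigma-i}=g_i\qquad\text{for }0\le i\le(\sigma-1)/2.$$
By symmetry $H_G=h.$
\end{proof}

The SI property of these particular $h$-vectors can also be deduced by combining Theorem \ref{egh} with Murai's results on edge decomposable spheres \cite{Mu}. Theorem \ref{main} requires neither a decomposition of the complete intersection nor the Gorenstein property.

\begin{cor}\label{aci}
Let $I_Z\subset R$ be an Artinian complete intersection ideal generated in degrees $d_1\le\ldots\le d_n\le d_{n+1},$ and let $q\notin I_Z$ be a form of degree at most $d_{n+1}.$ Then the Hilbert function of $R/(I_Z:q)$ is unimodal, and it is an SI-sequence if $\ch k=0.$ In particular every Artinian almost complete intersection is directly linked to a Gorenstein ideal with these properties.
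\end{cor}
\begin{proof}
The algebra $R/(I_Z:q)$ is Gorenstein of socle degree $\sigma+d_{n+1}-1-\deg q\ge\sigma-1,$ so Theorems \ref{main} and \ref{gor} apply.

Now let an Artinian ideal be minimally generated by $q_0,\ldots,q_{n+1},$ listed by non-decreasing degree. For $i=n+1,n,\ldots,1$ in turn, replace $q_i$ by a general form of the same degree in $(q_0,\ldots,q_i).$ This does not change the ideal. At each step the minimal primes of $(q_{i+1},\ldots,q_{n+1})$ have height at most $n,$ so none of them contains $(q_0,\ldots,q_i).$ Hence the new $q_1,\ldots,q_{n+1}$ form a regular sequence, and we can take $I_Z=(q_1,\ldots,q_{n+1})$ and $q=q_0.$
\end{proof}

Recall that an ideal is \emph{licci} if it is in the linkage class of a complete intersection.

\begin{cor}\label{licci}
Let $I\subset P$ be a level licci ideal of height $n+1$ and initial degree $d.$ Suppose that $I_d$ generates an ideal of height at least $n,$ as happens when $I$ is generated in one degree. Then the $h$-vector of $P/I$ satisfies the conclusions of Theorem \ref{main} for $\dd=(d,\ldots,d).$ If $I$ is Gorenstein and $\ch k=0,$ it is an SI-sequence.
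\end{cor}
\begin{proof}
By \cite[Corollary 5.13]{HU}, the greatest last shift of a licci ideal of height $n+1$ and initial degree $d$ exceeds $nd.$ Since $I$ is level and contains a regular sequence of $n$ forms of degree $d,$ we can apply Corollary \ref{cm}.
\end{proof}

We do not know whether the assumption on $I_d$ can be removed. The following examples show that there is little room to lower the bound on the socle degrees.

\begin{exm}
Let $n=2$ and $I_Y=(x_0^2,x_0x_1,x_0x_2)+(x_1,x_2)^4.$ This ideal contains the regular sequence $x_0^2,x_1^4,$ for which $\sigma=4.$ The socle degrees of $A_Y$ are $1=\sigma-3$ and $3.$ We have $H_Y=(1,3,3,4),$ and $(\Delta H_Y)^+=(1,2,0,1)$ is not an $O$-sequence.
\end{exm}

\begin{exm}
This is a version of the example of Bernstein and Iarrobino \cite{BI}. Let $S=k[x_0,x_1,x_2]$ and let $\Gamma=\Gamma_1\cup\Gamma_2$ be a set of $55$ general points of $\pp^2,$ with $|\Gamma_1|=28$ and $|\Gamma_2|=27.$ Fix coordinates for the points. Let $L=S/J$ be the level algebra of type $2$ and socle degree $15$ defined by the functionals $F\mapsto\sum_{p\in\Gamma_j}F(p),$ $j=1,2,$ on $S_{15}.$

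Each $\Gamma_j$ imposes independent conditions on the forms of degree at least $6.$ So $J_i=(I_\Gamma)_i=0$ for $i\le9.$ Moreover $J\supseteq I_\Gamma,$ and $I_\Gamma$ is generated in degree $10.$ Hence $J$ contains two coprime forms $F_1,F_2$ of degree $10.$

The trivial extension of $L$ by $\Hom_k(L,k)(-16)$ is a Gorenstein algebra $S[x_3,x_4]/I_G$ of socle degree $16,$ with $H_G(i)=H_L(i)+H_L(16-i).$ Thus
$$H_G(7)=91,\qquad H_G(8)=90,\qquad H_G(9)=91.$$
The ideal $I_G$ contains the regular sequence $x_3^2,x_4^2,F_1,F_2,$ for which $\sigma=20.$ So unimodality can fail for Gorenstein algebras of socle degree $\sigma-4.$
\end{exm}

\section{Proof of the claim}

Let $B=k[x_1,\ldots,x_n]/(f_1,\ldots,f_n)$ be an Artinian complete intersection of type $\dd,$ and let $N\subseteq\bigoplus_{j=0}^\tau B(-u_j),$ with all $u_j\ge0.$ We begin by reducing to ideals of $B.$

\begin{lem}\label{filt}
There are ideals $J_0,\ldots,J_\tau$ of $B$ such that
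$$H_N(i)=\sum_{j=0}^\tau H_{J_j}(i-u_j)\quad\text{for every }i.$$
\end{lem}
\begin{proof}
Let $N^{(j)}\subseteq N$ consist of the elements whose components of index less than $j$ vanish. Then $N^{(0)}=N$ and $N^{(\tau+1)}=0.$ The projection on the component of index $j$ identifies $N^{(j)}/N^{(j+1)}$ with $J_j(-u_j),$ for some ideal $J_j$ of $B.$
\end{proof}

The idea of replacing the $f_i$ by powers of commuting linear forms with noncommutative coefficients comes from \cite{OAI}, where the coefficients lie in a division algebra. For the inequality below matrix coefficients are enough, and an Ulrich module provides them in every characteristic.

\begin{lem}\label{lym}
For every ideal $J$ of $B$ and $0\le i\le\sigma$ we have
$$H_J(i+1)\ge\frac{c_{i+1}}{c_i}H_J(i).$$
\end{lem}
\begin{proof}
For the ideals of $C$ the inequality follows from item 4 of Proposition \ref{comb}, after passing to an initial ideal. By Lemma \ref{filt} it then holds for the submodules of $C^r,$ for any $r.$

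In the general case we may assume that $k$ is algebraically closed. Let
$$T=k[x_1,\ldots,x_n,t_1,\ldots,t_n]/(t_1^{d_1}-f_1,\ldots,t_n^{d_n}-f_n).$$
Both $T/(x_1,\ldots,x_n)=C$ and $T/(t_1,\ldots,t_n)=B$ are Artinian. So $T$ is a complete intersection of dimension $n,$ and each of the two sets of variables is a linear system of parameters. Let $U$ be an Ulrich $T$-module (Theorem \ref{ulrich}), of multiplicity $r.$ It is free of rank $r,$ on generators of degree $0,$ over each of $k[x_1,\ldots,x_n]$ and $k[t_1,\ldots,t_n].$ Hence
$$W:=U/(f_1,\ldots,f_n)U=U/(t_1^{d_1},\ldots,t_n^{d_n})U$$
is isomorphic to $B^r$ as a $B$-module and to $C^r$ as a $C$-module.

By the first isomorphism, $JW$ has Hilbert function $rH_J.$ Since the actions of $B$ and $C$ commute, the second isomorphism identifies $JW$ with a submodule of $C^r.$ Thus $rH_J$ satisfies the inequality, and so does $H_J.$
\end{proof}

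\begin{prp}
For $0\le i<\sigma$ we have $H_N(i+1)/c_{i+1}\ge H_N(i)/c_i.$
\end{prp}
\begin{proof}
Take $J_0,\ldots,J_\tau$ as in Lemma \ref{filt}. Only the indices $j$ with $u_j\le i$ contribute to $H_N(i).$ For each of them $0\le i-u_j\le i,$ so Lemma \ref{lym} and item 4 of Proposition \ref{comb} give
$$H_{J_j}(i+1-u_j)\ge\frac{c_{i+1-u_j}}{c_{i-u_j}}H_{J_j}(i-u_j)\ge\frac{c_{i+1}}{c_i}H_{J_j}(i-u_j).$$
Adding these inequalities we obtain the assertion.
\end{proof}

This is part a) of the claim. It remains to prove part b).

\begin{prp}
If $\ch k=0,$ then $H_N(i+1)\ge\partial_i(\min\{H_N(i),c_i\})$ for every $i\ge0.$
\end{prp}
\begin{proof}
Let $a=\min\{H_N(i),c_i\}$ and take $J_0,\ldots,J_\tau$ as in Lemma \ref{filt}. Since $a\le H_N(i),$ we can write
$$a=a_0+\ldots+a_\tau,\qquad0\le a_j\le H_{J_j}(i-u_j).$$
Fix $j$ with $a_j>0.$ Then $0\le i-u_j\le i.$ By Theorem \ref{egh}, $J_j$ has the Hilbert function of a monomial ideal of $C.$ Therefore
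$$H_{J_j}(i+1-u_j)\ge\partial_{i-u_j}\big(H_{J_j}(i-u_j)\big)\ge\partial_{i-u_j}(a_j).$$
We have $a_j\le c_{i-u_j}$ and $a_j\le a\le c_i.$ As the sequence $(c_v)$ is log-concave, $a_j\le c_v$ for every $v$ with $i-u_j\le v\le i.$ So we can apply item 3 of Proposition \ref{comb} repeatedly, and we get $\partial_{i-u_j}(a_j)\ge\partial_i(a_j).$ Hence
$$H_{J_j}(i+1-u_j)\ge\partial_i(a_j),$$
and this is clearly true also when $a_j=0.$ Finally, by item 2 of Proposition \ref{comb},
$$H_N(i+1)=\sum_{j=0}^\tau H_{J_j}(i+1-u_j)\ge\sum_{j=0}^\tau\partial_i(a_j)\ge\partial_i(a).$$
\end{proof}

\begin{thebibliography}{HMNW}

\bibitem[An]{An} I.~Anderson, \emph{Combinatorics of Finite Sets}, Oxford University Press, 1987.

\bibitem[BI]{BI} D.~Bernstein, A.~Iarrobino, \emph{A nonunimodal graded Gorenstein Artin algebra in codimension five}, Comm. Algebra 20 (1992), 2323--2336.

\bibitem[BPSZ]{BPSZ} A.~Bj\"orner, A.~Paffenholz, J.~Sj\"ostrand, G.M.~Ziegler, \emph{Bier spheres and posets}, Discrete Comput. Geom. 34 (2005), 71--86.

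\bibitem[Cl]{Cl} G.F.~Clements, \emph{More on the generalized Macaulay theorem II}, Discrete Math. 18 (1977), 253--264.

\bibitem[CL]{CL} G.F.~Clements, B.~Lindstr\"om, \emph{A generalization of a combinatorial theorem of Macaulay}, J. Combinatorial Theory 7 (1969), 230--238.

\bibitem[DGO]{DGO} E.D.~Davis, A.V.~Geramita, F.~Orecchia, \emph{Gorenstein algebras and the Cayley--Bacharach theorem}, Proc. Amer. Math. Soc. 93 (1985), 593--597.

\bibitem[Ha1]{Ha1} T.~Harima, \emph{Some examples of unimodal Gorenstein sequences}, J. Pure Appl. Algebra 103 (1995), 313--324.

\bibitem[Ha2]{Ha2} T.~Harima, \emph{Characterization of Hilbert functions of Gorenstein Artin algebras with the weak Stanley property}, Proc. Amer. Math. Soc. 123 (1995), 3631--3638.

\bibitem[HMNW]{HMNW} T.~Harima, J.C.~Migliore, U.~Nagel, J.~Watanabe, \emph{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra 262 (2003), 99--126.

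\bibitem[HUB]{HUB} J.~Herzog, B.~Ulrich, J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra 71 (1991), 187--202.

\bibitem[HM]{HM} T.~Hibi, S.~Miyashita, \emph{Counterexamples to the unimodality conjecture for $h$-vectors of standard graded Gorenstein domains}, arXiv:2612.20699.

\bibitem[HU]{HU} C.~Huneke, B.~Ulrich, \emph{The structure of linkage}, Ann. of Math. 126 (1987), 277--334.

\bibitem[IK]{IK} A.~Iarrobino, V.~Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[MNZ]{MNZ} J.C.~Migliore, U.~Nagel, F.~Zanello, \emph{A characterization of Gorenstein Hilbert functions in codimension four with small initial degree}, Math. Res. Lett. 15 (2008), 331--349.

\bibitem[Mu]{Mu} S.~Murai, \emph{Spheres arising from multicomplexes}, J. Combin. Theory Ser. A 118 (2011), 2167--2184.

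\bibitem[OAI]{OAI} OpenAI, \emph{Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem[PS]{PS} C.~Peskine, L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.

\bibitem[St]{St} R.P.~Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\end{thebibliography}

\end{document}
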